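\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{eg}[Theorem]{Example}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Links with Khovanov homology of minimal rank]
{A short proof of the classification of links with Khovanov homology of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

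\begin{document}

\begin{abstract}
The Khovanov homology of an $n$-component link has rank at least $2^n$, and a theorem of Xie and Zhang states that only forests of unknots attain this bound. We give a short proof of their theorem, valid over every field. The linking numbers are controlled by the variance of the diagonal grading on Khovanov homology, and Seifert disks are obtained from an Euler characteristic in annular instanton Floer homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose $L\subset S^3$ is an oriented link with $n\ge 1$ components and $\bF$ is a field. The Khovanov homology $\Kh(L;\bF)$ of \cite{Kho00} is a vector space with a homological grading $h$ and a quantum grading $q$, and it categorifies the unreduced Jones polynomial. Evaluating this polynomial at $1$ shows that
\begin{equation}\label{eq_lower_bound}
\dim_\bF\Kh(L;\bF)\ge 2^n.
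\end{equation}

A \emph{forest of unknots} is a link built from unknots and Hopf links by connected sums and disjoint unions. Its components are the vertices of a graph without cycles, whose edges record the Hopf clasps. Forests of unknots attain the bound \eqref{eq_lower_bound}, and Batson and Seed asked about the converse.

\begin{question}[{\cite[Question 7.2]{BS15}}]
If equality holds in \eqref{eq_lower_bound} for $\bF=\bZ/2$, must $L$ be a forest of unknots?
\end{question}

Xie and Zhang \cite[Theorem 1.2]{XZ25} showed that the answer is yes. The purpose of this paper is to give a much shorter proof of their theorem.

\begin{Theorem}\label{thm_main}
Let $\bF$ be $\bZ/2$ or any other field. Every $n$-component link $L\subset S^3$ with $\dim_\bF\Kh(L;\bF)=2^n$ is a forest of unknots.
\end{Theorem}

Allowing other fields is a minor point. Xie and Zhang note that their argument applies over any field once the reduced homology is known to have minimal rank, and Lemma \ref{lem_Lee} provides this over $\bQ$ by a standard argument.

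Several results in the direction of Theorem \ref{thm_main} preceded \cite{XZ25}:
\begin{enumerate}
\item the case of alternating links, due to Shumakovitch \cite{Shu14};
\item the detection of the unknot, due to Kronheimer and Mrowka \cite{KM11};
\item the detection of unlinks, by the module structure (Hedden and Ni \cite{HN13}) and by the bi-grading (Batson and Seed \cite{BS15});
\item the detection of the Hopf links, due to Baldwin, Sivek and Xie \cite{BSX19}.
\end{enumerate}

To our knowledge, the only previous proof of the full classification is the one in \cite{XZ25}. It has three parts. The first treats links that have the linking numbers of a forest, using instanton Floer homology with local coefficients and a formula for finger moves. The second shows that all linking numbers are $0$ or $\pm1$, using braid detection, the Burau representation and Dowlin's spectral sequence \cite{Dow18}. The third and longest excludes cycles of linked components. It determines the isotopy type of a hypothetical cycle through further gauge theory, cut-and-paste topology and equations in a link group, and then computes Jones polynomials and Khovanov homology groups of the resulting links. The later paper \cite{XZ21} studies links with minimal instanton homology by related methods, and in that setting excludes cycles of length other than $4$.

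Our proof replaces the second and third parts by one identity. Suppose $L=K_1\cup\cdots\cup K_n$ attains the bound \eqref{eq_lower_bound}, and regard $h$ and $q$ as random variables on a homogeneous basis of $\Kh(L;\bQ)$. Lee's theorem gives the variance of $h$, the Batson--Seed spectral sequence gives the variance of $q-h$, and the Jones skein relation gives the variance of $q$. The parallelogram law then yields
\begin{equation}\label{eq_variance}
\Var(q-2h)=n-\sum_{a<b}\lk(K_a,K_b)^2.
\end{equation}
The left-hand side is positive, so some component $K_a$ has $\sum_{b\ne a}|\lk(K_a,K_b)|\le 1$. We then show that $K_a$ bounds a disk meeting the other components at most once, and finish by induction. Removing a component in this way by means of annular instanton Floer homology is the strategy of \cite[Section 5]{XZ25}. Here, however, the required lower bound on Floer homology comes from an Euler characteristic, so local coefficients are not needed either.

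The results that we quote are stated in Sections \ref{sec_AHI} and \ref{sec_minimal}. They are Lee's theorem \cite{Lee05} and results from the four papers \cite{KM11,BS15,Xie21,XZ19}, which are also the starting point of \cite{XZ25}. No result of \cite{XZ25} or \cite{XZ21} is used.

Some of our steps have precedents. Lemma \ref{lem_crossing} lifts to the integers a mod $2$ statement of Xie \cite[Section 4.4]{Xie21}. Lemma \ref{lem_Jones} is a special case of classical formulas for the derivatives of the Jones polynomial, for which see Murakami \cite{Mur86}. The spectral sequences of Lee and Batson--Seed have often been used to read off linking numbers from a given bi-graded group, for instance in \cite{BSX19,BD22}. The main new ingredient is \eqref{eq_variance}.

\section{Instanton Floer homology of annular links}\label{sec_AHI}

This section states the results from gauge theory that we need. Instanton Floer homology is taken with $\bC$-coefficients. We reduce its relative $\bZ/4$-grading to a relative $\bZ/2$-grading, which defines the Euler characteristic $\chi$ up to sign. The number of components of a link $L$ is denoted by $|L|$.

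For a link $L\subset S^3$ with a base point $p$, let $\Khr(L,p;\bF)$ be the reduced Khovanov homology and $\II^\natural(L,p)$ the reduced singular instanton homology.

\begin{Theorem}[{\cite[Sections 1, 7.4 and 8]{KM11}}]\label{thm_KM}
Let $\overline L$ be the mirror image of $L$.
\begin{enumerate}
\item There is a spectral sequence from $\Khr(\overline L,p;\bC)$ to $\II^\natural(L,p)$. It is a spectral sequence of relatively $\bZ/2$-graded complexes, where $\Khr$ is graded by $h$ mod $2$.
\item If $L$ is a knot and $\dim\Khr(L,p;\bQ)=1$, then $L$ is the unknot.
\end{enumerate}
\end{Theorem}

The grading used in \cite{KM11} is $q-h$ mod $4$, up to a shift. It reduces to the one above because $q$ has constant parity. Mirroring does not change the dimension of $\Khr$, and the Euler characteristic of $\Khr$ is the value $\pm2^{|L|-1}$ of the reduced Jones polynomial at $1$. Hence Part (1) gives
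\begin{equation}\label{eq_I_natural}
\dim\II^\natural(L,p)\le\dim\Khr(L,p;\bQ),
\qquad
\chi(\II^\natural(L,p))=\pm2^{|L|-1}.
\end{equation}

An \emph{annular link} is a link $L\subset S^1\times D^2$. Its annular instanton Floer homology, introduced by Xie \cite{Xie21}, is
$$
\AHI(L):=\II(S^1\times S^2,L\cup\mathcal K_2,u).
$$
Here $D^2$ is a hemisphere of $S^2$, while $\mathcal K_2$ is a pair of circles $S^1\times\{p_1,p_2\}$ and $u$ is an arc between them, both lying outside $S^1\times D^2$. The generalized eigenspaces of the operator $\mu^{\mathrm{orb}}(S^2)$ give the \emph{f-grading}
$$
\AHI(L)=\bigoplus_{i\in\bZ}\AHI(L,i).
$$
This operator has even degree, so each $\AHI(L,i)$ is a $\bZ/2$-graded subspace.

\begin{Proposition}[{\cite[Section 4.3]{Xie21}}]\label{prop_excision}
Identify $S^1\times D^2$ in the standard way with the exterior of an unknot $U\subset S^3$, and let $p\in U$. For every annular link $L$, there is an isomorphism of relatively $\bZ/2$-graded vector spaces
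$$
\AHI(L)\cong\II^\natural(L\cup U,p).
$$
\end{Proposition}

\begin{Proposition}[{\cite[Theorem 6.8 and Section 7.4]{KM11}, \cite[Section 4.4]{Xie21}}]\label{prop_triangle}
Let $L_2$ be an annular link, and let $L_1,L_0$ be its two smoothings at a crossing, suitably ordered. There is an exact triangle
$$
\cdots\to\AHI(L_2)\to\AHI(L_1)\to\AHI(L_0)\to\AHI(L_2)\to\cdots
$$
whose maps preserve the f-grading. The three maps are homogeneous for the $\bZ/2$-gradings, and the sum of their degrees is odd.
\end{Proposition}

The last sentence expresses the fact that the Floer complex of $L_2$ is quasi-isomorphic, as a graded complex, to the mapping cone of a map between the other two \cite[Proposition 7.8]{KM11}.

\begin{Definition}
A \emph{meridional surface} is a compact connected oriented surface $S$, properly embedded in $S^1\times D^2$, whose boundary is a single meridian. For an annular link $L$, let $\nu(L)$ be the minimum of $2g(S)+\#(S\cap L)$ over all meridional surfaces $S$ transverse to $L$, where $g(S)$ is the genus.
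\end{Definition}

\begin{Theorem}[{\cite[Theorem 8.2]{XZ19}}]\label{thm_norm}
For every annular link $L$,
$$
\nu(L)=\max\{\,|i| : \AHI(L,i)\neq0\,\}.
$$
\end{Theorem}

\section{Euler characteristics and meridional disks}

This section finds a meridional disk that meets an annular link as few times as the winding numbers allow, provided that $\AHI$ has minimal dimension.

For an annular link $L$, set
$$
P_L(z):=\sum_{i\in\bZ}\chi(\AHI(L,i))\,z^i.
$$
This is well defined up to one overall sign. By Proposition \ref{prop_excision} and \eqref{eq_I_natural}, we have $P_L(1)=\pm2^{|L|}$. We fix the sign by requiring
\begin{equation}\label{eq_normalization}
P_L(1)=(-2)^{|L|}.
\end{equation}

\begin{Lemma}\label{lem_crossing}
The polynomial $P_L$ is invariant under crossing changes in $S^1\times D^2$.
\end{Lemma}

\begin{proof}
Let $L_2,L_1,L_0$ be as in Proposition \ref{prop_triangle}. Choose absolute $\bZ/2$-gradings for which two of the three maps are odd. Then the third is odd as well, so in each f-degree the three Euler characteristics add up to zero. Thus there are signs $s_0,s_1,s_2\in\{\pm1\}$ such that
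$$
s_2P_{L_2}+s_1P_{L_1}+s_0P_{L_0}=0.
$$

The crossing and its two smoothings connect four endpoints in the three possible ways, and exactly one of these agrees with the way the rest of the link connects them. So for some $m$, one of the three links has $m+1$ components and the other two have $m$. By \eqref{eq_normalization}, the values of the three polynomials at $z=1$ are proportional to $-2,1,1$ in some order. This forces $s_0=s_1=s_2$, and hence
$$
P_{L_2}=-P_{L_1}-P_{L_0}.
$$
Changing the crossing only interchanges the two smoothings.
\end{proof}

\begin{Proposition}\label{prop_disk}
Let $L$ be an annular link whose components have winding numbers $w_1,\dots,w_m$, and let $w:=|w_1|+\cdots+|w_m|$. If $\dim\AHI(L)\le2^m$, then some meridional disk meets $L$ transversely in exactly $w$ points.
\end{Proposition}

\begin{proof}
A loop in $S^1\times D^2$ is determined up to homotopy by its winding number. So crossing changes and isotopies take $L$ to a link $L^*$ that meets $\{\mathrm{pt}\}\times D^2$ transversely in $w$ points. By Theorem \ref{thm_norm} and Lemma \ref{lem_crossing}, the polynomial $P_L=P_{L^*}$ involves only the powers $z^i$ with $|i|\le w$. Therefore
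$$
2^m=|P_L(1)|\le\sum_{|i|\le w}\dim\AHI(L,i)\le\dim\AHI(L)\le2^m,
$$
so $\AHI(L,i)=0$ for $|i|>w$. Applying Theorem \ref{thm_norm} to $L$, we obtain a meridional surface $S$ with $2g(S)+\#(S\cap L)\le w$. The algebraic intersection number of $S$ with the $j$-th component is $\pm w_j$, so $\#(S\cap L)\ge w$. It follows that $g(S)=0$ and $\#(S\cap L)=w$.
\end{proof}

\section{Khovanov homology of minimal rank}\label{sec_minimal}

This section records what the theorems of Lee and Batson--Seed say when equality holds in \eqref{eq_lower_bound}. From here on, Khovanov homology has $\bQ$-coefficients unless another field is indicated, $L=K_1\cup\cdots\cup K_n$ is an oriented link in $S^3$, and $l_{ab}:=\lk(K_a,K_b)$.

\begin{Definition}
The link $L$ is \emph{minimal} if $\dim\Kh(L)=2^n$.
\end{Definition}

Let $C$ be the Khovanov complex of a diagram of $L$ for the Frobenius algebra $\bQ[t,X]/(X^2-t)$ over $\bQ[t]$; see \cite{Kho06}. Multiplication by $X$ at a base point $p\in L$ makes $C$ a complex of finitely generated free graded $\bQ[X]$-modules, where $X$ has $(h,q)$-degree $(0,-2)$. The quotients
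$$
C/X^2C,\qquad C/XC,\qquad C/(X^2-1)C
$$
compute $\Kh(L)$, $\Khr(L,p)$ up to a shift of $q$, and Lee homology, respectively.

\begin{Theorem}[{\cite[Theorem 4.2 and Proposition 4.3]{Lee05}}]\label{thm_Lee}
The Lee homology of $L$ has a basis indexed by $\epsilon\in\{\pm1\}^n$, in which the element indexed by $\epsilon$ has homological degree
\begin{equation}\label{eq_Lee_degree}
\sum_{a<b}(1-\epsilon_a\epsilon_b)\,l_{ab}.
\end{equation}
\end{Theorem}

Fix a basis $B$ of $\Kh(L)$ that is homogeneous for both gradings, and regard $h$ and $q$ as functions $B\to\bZ$.

\begin{Lemma}\label{lem_Lee}
If $L$ is minimal, then
\begin{enumerate}
\item $\dim\Khr(L,p)=2^{n-1}$ for every $p\in L$;
\item the values of $h$ on $B$, with multiplicity, are the $2^n$ even integers \eqref{eq_Lee_degree};
\item the function $q-2h$ is not constant on $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the graded Smith normal form, $C$ is the direct sum of a contractible complex and shifted copies of
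$$
\bQ[X]\qquad\text{and}\qquad \bQ[X]\xrightarrow{\,X^k\,}\bQ[X]\quad(k\ge1).
$$
A summand of the first kind, generated in bi-degree $(i,j)$, contributes two generators of degree $i$ to Lee homology, two generators of bi-degrees $(i,j)$ and $(i,j-2)$ to $\Kh(L)$, and one generator to $\Khr(L,p)$. A summand of the second kind contributes nothing to Lee homology, but has a non-zero contribution to $\Kh(L)$. By Theorem \ref{thm_Lee} there are $2^{n-1}$ summands of the first kind, so by minimality there are none of the second. All three statements follow.
\end{proof}

For a bi-graded vector space $V$, let $\dim^kV$ be the dimension of the summand on which $q-h=k$.

\begin{Theorem}[{\cite[Theorem 1.1 and Corollary 4.4]{BS15}}]\label{thm_BS}
The following hold for every oriented link $L=K_1\cup\cdots\cup K_n$.
\begin{enumerate}
\item If $L'$ is a sublink of $L$, then $\dim\Kh(L)\ge\dim\Kh(L')\cdot\dim\Kh(L-L')$.
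\item There is an integer $s$ such that, for all $k$,
$$
\dim^{k+s}\Kh(L)\ge\dim^k\big(\Kh(K_1)\otimes\cdots\otimes\Kh(K_n)\big).
$$
\end{enumerate}
\end{Theorem}

The first part of the next lemma is essentially \cite[Proposition 7.1]{BS15}.

\begin{Lemma}\label{lem_BS}
If $L$ is minimal, then
\begin{enumerate}
\item every non-empty sublink of $L$ is minimal, and every $K_a$ is an unknot;
\item for some integer $s$, the values of $q-h$ on $B$, with multiplicity, are the $2^n$ integers $s+\epsilon_1+\cdots+\epsilon_n$, where $\epsilon\in\{\pm1\}^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Sublinks are minimal by Theorem \ref{thm_BS}(1) and \eqref{eq_lower_bound}. In particular each $K_a$ is minimal, so it is an unknot by Lemma \ref{lem_Lee}(1) and Theorem \ref{thm_KM}(2). Thus $\Kh(K_a)$ has two generators, with $q-h=\pm1$. Both sides of the inequality in Theorem \ref{thm_BS}(2) now sum over $k$ to $2^n$, so equality holds for every $k$.
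\end{proof}

\section{Variances and linking numbers}

This section proves the identity \eqref{eq_variance}. Write
$$
\lambda(L):=\sum_{a<b}l_{ab},\qquad \Lambda(L):=\sum_{a<b}l_{ab}^2,
$$
and define
$$
M_L(x):=2^{-|L|}\sum_{i,j}(-1)^ie^{jx}\dim\Kh^{i,j}(L),
$$
where $i$ is the homological degree and $j$ is the quantum degree. Then $2^{|L|}M_L(x)$ is the unreduced Jones polynomial in the variable $e^x$. For the $n$-component unlink, $M_L(x)=\cosh^nx$.

Suppose $L_+$ and $L_-$ differ at one crossing, which is positive in $L_+$, and let $L_o$ be the oriented smoothing. Abbreviate their functions to $M_+,M_-,M_o$. The Jones skein relation reads
\begin{equation}\label{eq_skein}
e^{-2x}M_+(x)-e^{2x}M_-(x)=-c\,\sinh(x)\,M_o(x),\qquad c:=2^{1+|L_o|-|L_+|}.
\end{equation}
Here $c=1$ for a crossing between different components, and $c=4$ for a self-crossing.

\begin{Lemma}[cf. \cite{Mur86}]\label{lem_Jones}
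Every link $L$ satisfies $M_L(0)=1$ and $M_L'(0)=3\lambda(L)$. If all $n$ components of $L$ are unknots, then
$$
M_L''(0)-M_L'(0)^2=n+3\Lambda(L).
$$
\end{Lemma}

\begin{proof}
All three formulas hold for unlinks. Setting $x=0$ in \eqref{eq_skein} gives $M_+(0)=M_-(0)$, which proves the first. Differentiating \eqref{eq_skein} at $0$ gives
$$
M_+'(0)-M_-'(0)=4-c=3\big(\lambda(L_+)-\lambda(L_-)\big),
$$
which proves the second.

For the third, consider a crossing between two different components. Let $l$ be their linking number in $L_+$, and let $\lambda:=\lambda(L_+)$. Then $\lambda(L_-)=\lambda-1$ and $\lambda(L_o)=\lambda-l$. Differentiating \eqref{eq_skein} twice at $0$, we find
\begin{align*}
M_+''(0)-M_-''(0)&=4M_+'(0)+4M_-'(0)-2M_o'(0)\\
&=18\lambda+6l-12\\
&=9\big(\lambda^2-(\lambda-1)^2\big)+3\big(l^2-(l-1)^2\big).
\end{align*}
Hence $M_L''(0)-M_L'(0)^2-3\Lambda(L)$ is invariant under crossing changes between different components. Such changes take $L$ to the disjoint union of its components. This is the unlink, for which the invariant equals $n$.
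\end{proof}

\begin{Proposition}\label{prop_linking}
If $L$ is a minimal link with $n$ components, then $\Lambda(L)<n$.
\end{Proposition}

\begin{proof}
Give $B$ and $\{\pm1\}^n$ the uniform probability measures. On $\{\pm1\}^n$, the functions $\epsilon_a$ and $\epsilon_a\epsilon_b$ $(a<b)$ are orthonormal and have mean zero. The variance of a function depends only on its values with multiplicity, so Lemmas \ref{lem_Lee}(2) and \ref{lem_BS}(2) give
$$
\Var(h)=\Lambda(L),\qquad \Var(q-h)=n.
$$
Since $B$ has $2^n$ elements and $h$ is even on $B$, the function $M_L(x)$ is the mean of $e^{qx}$ over $B$. The components of $L$ are unknots by Lemma \ref{lem_BS}(1), so Lemma \ref{lem_Jones} gives
$$
\Var(q)=M_L''(0)-M_L'(0)^2=n+3\Lambda(L).
$$
Now apply the parallelogram law to $q-h$ and $h$:
$$
\Var(q-2h)=2\Var(q-h)+2\Var(h)-\Var(q)=n-\Lambda(L).
$$
The left-hand side is positive by Lemma \ref{lem_Lee}(3).
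\end{proof}

\begin{eg}
For the positive Hopf link, the elements of $B$ have bi-degrees $(0,0)$, $(0,2)$, $(2,4)$ and $(2,6)$. The variances of $h$, $q-h$, $q$ and $q-2h$ are $1$, $2$, $5$ and $1$, in agreement with $n=2$ and $\Lambda=1$.
\end{eg}

\section{Forests of unknots}

This section deduces the classification from Propositions \ref{prop_disk} and \ref{prop_linking}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_lower_bound} and the universal coefficient theorem,
$$
2^n\le\dim_\bQ\Kh(L;\bQ)\le\dim_\bF\Kh(L;\bF)=2^n,
$$
so $L$ is minimal. We show by induction on $n$ that minimal links are forests of unknots. All components of $L$ are unknots by Lemma \ref{lem_BS}(1), which settles the case $n=1$.

Let $n\ge2$. Proposition \ref{prop_linking} gives
$$
\sum_{a=1}^n\sum_{b\ne a}|l_{ab}|\le2\Lambda(L)<2n,
$$
so after relabeling the components we may assume that $w:=\sum_{b<n}|l_{nb}|$ is $0$ or $1$. The sublink $L':=L-K_n$ is minimal by Lemma \ref{lem_BS}(1), and is therefore a forest of unknots by induction.

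Regard $L'$ as an annular link in the exterior of the unknot $K_n$. Its winding numbers are $l_{n1},\dots,l_{n,n-1}$, up to sign. For $p\in K_n$, Proposition \ref{prop_excision}, the inequality in \eqref{eq_I_natural} and Lemma \ref{lem_Lee}(1) give
$$
\dim\AHI(L')=\dim\II^\natural(L,p)\le\dim\Khr(L,p)=2^{n-1}.
$$
By Proposition \ref{prop_disk}, some meridional disk meets $L'$ transversely in $w$ points. It extends to an embedded disk in $S^3$ bounded by $K_n$, and we shrink $K_n$ along this disk. If $w=0$, then $L$ is the disjoint union of $L'$ and an unknot. If $w=1$, then $K_n$ becomes a small meridian of a component of $L'$, so $L$ is a connected sum of $L'$ and a Hopf link. In both cases $L$ is a forest of unknots.
\end{proof}

\begin{thebibliography}{BSX19}

\bibitem[BD22]{BD22}
F. Binns and S. Dey, \emph{Rank bounds in link Floer homology and detection results}, arXiv:2201.03048.

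\bibitem[BS15]{BS15}
J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015), no. 5, 801--841.

\bibitem[BSX19]{BSX19}
J. A. Baldwin, S. Sivek, and Y. Xie, \emph{Khovanov homology detects the Hopf links}, Math. Res. Lett. \textbf{26} (2019); arXiv:1810.05040.

\bibitem[Dow18]{Dow18}
N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, arXiv:1811.07848.

\bibitem[HN13]{HN13}
M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), no. 5, 3027--3076.

\bibitem[Kho00]{Kho00}
M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), no. 3, 359--426.

\bibitem[Kho06]{Kho06}
M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KM11]{KM11}
P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208; arXiv:1005.4346.

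\bibitem[Lee05]{Lee05}
E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), no. 2, 554--586.

\bibitem[Mur86]{Mur86}
H. Murakami, \emph{On derivatives of the Jones polynomial}, Kobe J. Math. \textbf{3} (1986), 61--64.

\bibitem[Shu14]{Shu14}
A. N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), no. 1, 343--364.

\bibitem[Xie21]{Xie21}
Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. \textbf{388} (2021); arXiv:1809.01568.

\bibitem[XZ19]{XZ19}
Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

\bibitem[XZ21]{XZ21}
Y. Xie and B. Zhang, \emph{On meridian-traceless $\mathrm{SU}(2)$-representations of link groups}, arXiv:2104.04839.

\bibitem[XZ25]{XZ25}
Y. Xie and B. Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, J. Eur. Math. Soc. \textbf{27} (2025), 333--394. Our references are to the preprint version, arXiv:1909.10032.

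\end{thebibliography}

\end{document}
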